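\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\let\geq\geqslant
\let\leq\leqslant
\let\epsilon\varepsilon
\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\prob}[1]{{\mathbf P}\!\left[#1\right]}
\newcommand{\of}[1]{\left(#1\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark*}{Remark}

\title{On the Density of Monochromatic Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is $\delta>0$ such that, for all large~$k$ and all $n\geq 64^k$, every two-coloring of the edges of~$K_n$ contains at least $(C-\delta)^{-k^2}\binom nk$ monochromatic copies of~$K_k$. Here $C\approx 2.18$ is the constant in Conlon's lower bound on the Ramsey multiplicity of cliques. That bound, obtained by optimizing the Erd\H{o}s--Szekeres argument, is thereby improved by a factor exponential in~$k^2$. We get a similar improvement for any number of colors and for cliques of different but comparable sizes. This includes the problem of Erd\H{o}s on the number of cliques in a graph with no large independent set.
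\end{abstract}

Some patterns cannot be avoided. A large tournament contains the transitive tournament~$\Tr_k$, and a large complete graph with two-colored edges contains a monochromatic~$K_k$. In both cases the pattern even occurs with positive density, and the basic quantitative question is how small this density can be.

For tournaments there is a complete answer. Coregliano and Razborov~\cite{CR} showed that the density of~$\Tr_k$ is asymptotically at least~$k!\,2^{-\binom k2}$, and that for~$k\geq 4$ only quasi-random tournaments attain this value.\footnote{The inequality can also be read off an earlier estimate of Moon~\cite{Moon}.}

The question for colorings, on which theirs was modelled, goes back to Erd\H{o}s~\cite{Erd} and is wide open. Let the \emph{Ramsey multiplicity}~$c_k$ be the limit, as~$n\to\infty$, of the minimum proportion of $k$-sets that are monochromatic in a two-coloring of~$K_n$. A random coloring gives
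\begin{equation}\label{random}
c_k\leq 2^{1-\binom k2}=(\sqrt2)^{-(1+o(1))k^2}.
\end{equation}
This is sharp for~$k=3$ by a theorem of Goodman~\cite{Goo}, and Erd\H{o}s conjectured that it is always sharp. Thomason~\cite{Tho} refuted the conjecture for all~$k\geq4$; see~\cite{JST,EF} for later constructions. All constructions known to us improve~\eqref{random} by a constant factor only.

From below, Erd\H{o}s~\cite{Erd} averaged the Erd\H{o}s--Szekeres bound~\cite{ES} on Ramsey numbers to get $c_k\geq 4^{-(1+o(1))k^2}$. Fifty years later Conlon~\cite{Con} proved
\begin{equation}\label{conlon}
c_k\geq C^{-(1+o(1))k^2},\qquad C\approx 2.18,
\end{equation}
and as far as we know this has remained the best lower bound. His constant can be written\footnote{See the remark at the end of Section~\ref{sec:process}.} as
\begin{equation}\label{constant}
\log C=\min_{\kappa>0}\of{\kappa-\int_0^1 s\log\big(1-e^{-\kappa/s}\big)\,ds}.
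\end{equation}

\bigskip

The two lower bounds, for tournaments and for colorings, come from the same procedure: pick a vertex, pass to one of its two neighborhoods, and repeat. In a tournament every vertex picked ends up in the transitive subtournament, and the count is sharp. In a coloring, if the procedure ends with a red clique, then the vertices at which we passed to the blue neighborhood are discarded, although each of them has reduced the number of later choices. The constant~$C$ results from the best rule for choosing between the two neighborhoods.

For Ramsey numbers, the Erd\H{o}s--Szekeres bound has now been improved exponentially by Campos, Griffiths, Morris and Sahasrabudhe~\cite{CGMS}; see also~\cite{GNNW,BBC}. These theorems do not directly improve~\eqref{conlon}. For example, averaging the bound $R(k)\leq 3.8^{k+o(k)}$ of~\cite{GNNW} gives only $c_k\geq 3.8^{-(1+o(1))k^2}$.

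Our main result is that the Erd\H{o}s--Szekeres procedure does not give the right exponent for multiplicities either. There is an absolute constant~$\delta>0$ such that
\begin{equation}\label{main}
c_k\geq (C-\delta)^{-k^2}
\end{equation}
for all sufficiently large~$k$.

The gain comes from the discarded vertices. There are many ways to choose them, and the usual count makes no use of this. Different choices lead to mostly different red cliques, unless a typical red clique has an unusually large common blue neighborhood. In the latter case two large sets are joined almost entirely in blue. Dependent random choice~\cite{FS} then finds many blue cliques with very large common neighborhoods, and restarting inside these neighborhoods also beats~\eqref{conlon}. Passing to the common neighborhood of a clique (the pages of a \emph{book}) is the strategy of~\cite{CGMS,GNNW,BBC} as well, but we need none of the results of those papers.

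\medskip

The argument works for any number of colors and for cliques whose sizes are fixed multiples of~$k$, and we present it in this generality. In particular, it applies to a second problem of Erd\H{o}s~\cite{Erd}, studied in~\cite{Nik,DHMNS}: how few cliques of a given size can a graph have if it has no independent set of another given size? We should say plainly that our~$\delta$, while effective, is tiny. Whether the base in~\eqref{main} can be lowered to~$\sqrt2$, the value for tournaments, remains open.

The paper is self-contained. Section~\ref{sec:process} sets up a random version of the Erd\H{o}s--Szekeres procedure and recovers~\eqref{conlon} in the form that we need (Theorem~\ref{thm:ES}). In Section~\ref{sec:neighborhoods} we show that if a coloring comes close to this bound, then very few tuples have a large common neighborhood in one color (Lemma~\ref{lem:popular}). Section~\ref{sec:main} contains the main result (Theorem~\ref{thm:main}) and its two consequences (Corollaries~\ref{cor:diagonal} and~\ref{cor:erdos}).

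\section{The Erd\H{o}s--Szekeres Process}\label{sec:process}

We fix the number of colors~$r\geq2$ and a vector $x=(x_1,\dots,x_r)\in(0,1]^r$. The parameter~$k$ is large, and $k_c\df\lfloor x_ck\rfloor$ for~$c\in[r]$. We are given an $r$-coloring of the edges of the complete graph on a set~$V$ of $n\geq r^{3rk}$ vertices. Asymptotic notation refers to~$k\to\infty$. It may depend on~$r$, $x$ and other fixed constants, but never on~$n$, the coloring, or the sets and words under consideration. Logarithms are natural.

We let~$\mu$ denote the uniform probability measure on~$V$, and also on any power of~$V$. The set of vertices joined in color~$c$ to each of $z_1,\dots,z_i$ is denoted by $N_c(z_1,\dots,z_i)$. A \emph{$c$-clique} is an ordered tuple of distinct vertices any two of which are joined in color~$c$. We put
$$
\rho_c\df\mu(\{\text{$c$-cliques of size $k_c$}\}),
$$
so that there are at least $\rho_c\binom n{k_c}$ copies of~$K_{k_c}$ in color~$c$.

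\smallskip
We first define the exponents that are to be improved. Fix a color~$c$, and let~$\kappa_d$ $(d\neq c)$ be positive numbers with $\sum_{d\neq c}e^{-\kappa_d/x_c}<1$. For $0<s\leq x_c$ define a probability vector~$p^c(s)$ on~$[r]$ by
$$
p^c_d(s)\df e^{-\kappa_d/s}\quad(d\neq c),\qquad p^c_c(s)\df 1-\sum_{d\neq c}e^{-\kappa_d/s}.
$$
For a vector~$y$ with $0\leq y\leq x$ coordinatewise, let
$$
\Phi_c(y)\df\sum_{d\neq c}\kappa_dy_d+\int_0^{y_c}s\log\frac1{p^c_c(s)}\,ds .
$$
We choose the~$\kappa_d$, separately for each~$c$, so as to minimize\footnote{The minimum exists. The expression tends to infinity when some~$\kappa_d$ does, and for~$r=2$ also when $\kappa_d\to0$. For~$r\geq3$ it is not minimized on the boundary $p^c_c(x_c)=0$, since its derivative in~$\kappa_d$ is $x_d-\int_0^{x_c}p^c_d(s)/p^c_c(s)\,ds$, which equals~$-\infty$ there.}~$\Phi_c(x)$, and we denote the minimum by~$E_c(x)$. For~$r=2$ and $x=(1,1)$ we have $E_1(x)=E_2(x)=\log C$.

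The function~$\Phi_c$ is non-negative, non-decreasing and continuously differentiable. For every~$d\in[r]$, including~$d=c$, and for~$y_c>0$ we have
\begin{equation}\label{gradient}
\partial_d\Phi_c(y)=y_c\log\frac1{p^c_d(y_c)}.
\end{equation}
Fix $0<\gamma\leq1/4$ such that for all colors~$c,d$
\begin{equation}\label{gamma}
x_c\geq\gamma,\qquad p^c_d(x_c)\geq2\gamma,\qquad \partial_d\Phi_c(x)\geq2\gamma .
\end{equation}
Then fix $\tau_0>0$ with $\tau_0\log r\leq\gamma/8$ such that for all~$c,d$
\begin{equation}\label{tau}
|\partial_d\Phi_c(y)-\partial_d\Phi_c(x)|\leq\gamma^3\qquad\text{if $0\leq y\leq x$ and $\|x-y\|_\infty\leq2\tau_0$}.
\end{equation}

\smallskip
The \emph{process} takes a starting set $X\subseteq V$ with $\mu(X)\geq e^{-k}$ and integer \emph{targets} $m=(m_1,\dots,m_r)$ with $1\leq m_c\leq k_c$. Unless stated otherwise, the targets are $m_c=k_c$. It produces colors $w_1,w_2,\dots$, vertices $v_1,v_2,\dots$ and sets $X=X_0\supseteq X_1\supseteq\cdots$.

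Split the steps into consecutive \emph{blocks} of length $L\df\lceil\sqrt k\rceil$. Suppose that step~$t$ is preceded in its block by~$h$ steps, of which~$h_d$ have color~$d$. The thresholds at this step are\footnote{This is Laplace's rule of succession, a standard device in universal coding, see e.g.~\cite{CT}. Its advantage here is that it does not need to know which color will win.}
$$
\pi_t(d)\df\frac{h_d+1}{h+r}\qquad(d\in[r]).
$$
They sum to~$1$, so every $v\in X_{t-1}$ satisfies
\begin{equation}\label{heavy}
|N_d(v)\cap X_{t-1}|\geq\pi_t(d)(|X_{t-1}|-1)
\end{equation}
for some~$d$. Let~$w_t$ be the first color~$d$ for which at least $|X_{t-1}|/r$ vertices satisfy~\eqref{heavy}. Pick~$v_t$ uniformly at random among these vertices, and put $X_t\df X_{t-1}\cap N_{w_t}(v_t)$.

We stop as soon as some color~$c$ has occurred~$m_c$ times. The vertices~$v_t$ with $w_t=c$ then form a $c$-clique of size~$m_c$. We call $w=(w_1,w_2,\dots)$ the \emph{word} of the process. Its length is at most~$rk$, so there are only~$e^{O(k)}$ possible words. For a word ending in the color~$c$, let
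$$
\xi_t\df\sum_{u\leq t}\log\frac1{\pi_u(w_u)},\qquad \cost(w)\df\sum_{t:\,w_t=c}\xi_{t-1}.
$$
These quantities depend on the word only.

If the first~$h$ steps of a block include~$h_d$ steps of color~$d$, then the product of the corresponding numbers~$\pi_u(w_u)$ equals $(r-1)!\prod_dh_d!/(h+r-1)!$. Every probability vector~$p$ satisfies $h!\prod_d(p_d^{h_d}/h_d!)\leq1$. Summing over these~$h$ steps, we therefore have
\begin{equation}\label{block}
\sum_u\log\frac1{\pi_u(w_u)}\leq\sum_dh_d\log\frac1{p_d}+r\log(L+r)\qquad\text{for every~$p$}.
\end{equation}
There are $O(\sqrt k)$ blocks, so the uniform vector~$p$ gives
\begin{equation}\label{crude}
\xi_t\leq t\log r+o(k).
\end{equation}
By~\eqref{heavy} and induction, $|X_t|\geq e^{-\xi_t}|X|-t$. In view of~\eqref{crude} and $|X|\geq e^{-k}r^{3rk}$, this implies
\begin{equation}\label{size}
|X_t|\geq\tfrac12e^{-\xi_t}|X|.
\end{equation}
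In particular, the process never runs out of vertices.

\begin{lemma}\label{lem:prob}
Let~$w$ be a word, let~$S$ be a set of its positions, and let $Z_t\subseteq V$ for~$t\in S$. Then
$$
\prob{\text{the word is~$w$, and $v_t\in Z_t$ for all $t\in S$}}\leq\prod_{t\in S}\frac{2re^{\xi_{t-1}}\mu(Z_t)}{\mu(X)}.
$$
Consequently, for every $\mathcal K\subseteq V^S$,
\begin{equation}\label{family}
\prob{\text{the word is~$w$, and $(v_t)_{t\in S}\in\mathcal K$}}\leq\mu(\mathcal K)\prod_{t\in S}\frac{2re^{\xi_{t-1}}}{\mu(X)}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on any history of the first~$t-1$ steps that agrees with~$w$. By~\eqref{size}, the vertex~$v_t$ is uniformly distributed on a set of at least $e^{-\xi_{t-1}}|X|/(2r)$ vertices. This gives the first inequality. The second follows by applying the first to singletons and summing over~$\mathcal K$.
\end{proof}

For $0<\tau\leq\tau_0$, we call a word \emph{$\tau$-balanced} if every color occurs at least~$\gamma\tau k$ times among its first~$\lfloor\tau k\rfloor$ letters. With the targets $m_c=k_c$, every word is longer than~$\tau_0k$.

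\begin{lemma}\label{lem:cost}
If~$w$ is a word for the targets~$m$ that ends in the color~$c$, then
$$
\cost(w)\leq(\Phi_c(m/k)+o(1))k^2.
$$
Furthermore, if $m=(k_1,\dots,k_r)$ and~$w$ is not $\tau$-balanced for some fixed $0<\tau\leq\tau_0$, then
$$
\cost(w)\leq(E_c(x)-\gamma^3\tau+o(1))k^2.
$$
\end{lemma}

\begin{proof}
For a block~$B$, let~$h^B$ be the vector of color counts in~$B$. Let~$m^B$ be~$m$ minus the vector of color counts before~$B$, and let $\ell_B\df\sum_{u\in B}\log(1/\pi_u(w_u))$. The term with index~$u$ occurs in $\cost(w)$ once for every later letter~$c$. Hence
$$
\cost(w)\leq\sum_Bm^B_c\,\ell_B.
$$
Apply~\eqref{block} with $p=p^c(m^B_c/k)$. By~\eqref{gradient} and the uniform continuity of~$\nabla\Phi_c$,
\begin{align}
m^B_c\,\ell_B&\leq k\big\langle\nabla\Phi_c(m^B/k),h^B\big\rangle+O(k\log k)\nonumber\\
&=k^2\of{\Phi_c\Big(\frac{m^B}k\Big)-\Phi_c\Big(\frac{m^B-h^B}k\Big)}+o(k^{3/2}).\label{drop}
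\end{align}
The sum over the $O(\sqrt k)$ blocks telescopes. Since $\Phi_c\geq0$, the first statement follows.

For the second statement, consider the blocks that lie within the first~$\lfloor\tau k\rfloor$ steps. Their total length is $(\tau-o(1))k$. Let~$q$ be the distribution of colors in their union; then $q_d\leq\gamma+o(1)$ for some~$d$. If we apply~\eqref{block} to these blocks with $p=q$, we see that they contribute at most
$$
\tau k^2x_c\sum_dq_d\log\frac1{q_d}+o(k^2).
$$
On the other hand, by~\eqref{gradient} and~\eqref{tau}, the total decrease of~$k^2\Phi_c$ over these blocks is at least
$$
\tau k^2\of{x_c\sum_dq_d\log\frac1{p^c_d(x_c)}-\gamma^3}-o(k^2).
$$
Pinsker's inequality and~\eqref{gamma} give
$$
x_c\sum_dq_d\log\frac{q_d}{p^c_d(x_c)}\geq2x_c\max_d\,(q_d-p^c_d(x_c))^2\geq2\gamma^3-o(1).
$$
So on these blocks we save $(\gamma^3\tau-o(1))k^2$ compared with~\eqref{drop}. We use~\eqref{drop} for the other blocks and recall that $\Phi_c(m/k)\leq E_c(x)$.
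\end{proof}

The next theorem is the bound that we are going to improve. For~$r=2$, $x=(1,1)$ and $X=V$ it is Conlon's inequality~\eqref{conlon}.

\begin{theorem}\label{thm:ES}
For every set~$X$ with $\mu(X)\geq e^{-k}$ and all targets~$m$, there is a color~$c$ such that the $c$-cliques of size~$m_c$ inside~$X$ have measure at least
$$
\mu(X)^{m_c}\exp\big(-(\Phi_c(m/k)+o(1))k^2\big).
$$
\end{theorem}

\begin{proof}
Some word~$w$ has probability~$e^{-O(k)}$. Let~$c$ be its last letter. Apply~\eqref{family} with~$S$ the set of positions of~$c$ and~$\mathcal K$ the set of cliques in question, and use Lemma~\ref{lem:cost}.
\end{proof}

\begin{remark*}
In~\cite{Con} the constant~$C$ is defined as $(\lambda(1-\lambda))^{-1/2}$, where~$\lambda$ is the value at~$z=1$ of the solution of
$$
\frac{dq}{dz}=\frac{q(1-q)\log q}{z-(1+z)q}
$$
that issues from the origin. This agrees with~\eqref{constant}. Indeed, if~$\kappa\approx0.356$ is the minimizer in~\eqref{constant}, then this solution is parametrized by
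$$
q=e^{-\kappa/a},\qquad z=\frac1a\int_0^a\frac{ds}{e^{\kappa/s}-1}.
$$
The stationarity of~$\kappa$ says that~$z=1$ when~$a=1$, so $\lambda=e^{-\kappa}$. Integration by parts now turns~\eqref{constant} into $-\frac12\log(\lambda(1-\lambda))$.
\end{remark*}

\section{Common Neighborhoods in Colorings with Few Cliques}\label{sec:neighborhoods}

For a fixed~$\epsilon>0$, we call the coloring \emph{$\epsilon$-poor} if
$$
\rho_c\leq\exp\big(-(E_c(x)-\epsilon)k^2\big)\qquad\text{for every color~$c$}.
$$
Our goal is to show that no such coloring exists if~$\epsilon$ is small and~$k$ is large. We begin by showing that in a poor coloring every large set is rich in small cliques of every color.

\begin{lemma}\label{lem:balanced}
Fix $0<\tau\leq\tau_0$ and $\alpha\geq0$ with $\alpha+\epsilon<\gamma^3\tau$. Suppose that the coloring is $\epsilon$-poor and $\mu(X)\geq e^{-\alpha k}$. Then the word of the process started at~$X$ is $\tau$-balanced with probability $1-o(1)$.

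Furthermore, for every color~$d$ the $d$-cliques of size $j\df\lceil\gamma\tau k\rceil$ inside~$X$ have measure at least $\exp(-(\alpha+\tau\log r+o(1))jk)$.
\end{lemma}

\begin{proof}
Let~$w$ be a word that ends in~$c$ and is not $\tau$-balanced. By~\eqref{family} and Lemma~\ref{lem:cost}, its probability is at most
$$
\rho_c\,(2re^{\alpha k})^{k_c}e^{\cost(w)}\leq\exp\big((\epsilon+\alpha-\gamma^3\tau+o(1))k^2\big)=e^{-\Omega(k^2)}.
$$
As there are only~$e^{O(k)}$ words, this proves the first statement.

It follows that some $\tau$-balanced word has probability~$e^{-O(k)}$. Let~$S$ consist of the first~$j$ positions of the color~$d$ in this word. The vertices in these positions form a $d$-clique, and $\xi_{t-1}\leq(\tau\log r+o(1))k$ for~$t\in S$ by~\eqref{crude}. The second statement now follows from~\eqref{family}.
\end{proof}

Next we exclude pairs of large sets that are joined almost entirely in one color. From now on,
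$$
\eta\df\gamma^3\tau_0/10 .
$$

\begin{lemma}\label{lem:pairs}
Suppose that the coloring is $\eta$-poor and~$k$ is large. Then for every color~$d$ and every set~$Y$ with $\mu(Y)\geq e^{-\eta k}$, the set
$$
X\df\{v\in V:\ |N_d(v)\cap Y|\geq e^{-\eta}|Y|\}
$$
satisfies $\mu(X)<e^{-\eta k}$.
\end{lemma}

\begin{proof}
Assume that $\mu(X)\geq e^{-\eta k}$. Let $j\df\lceil\gamma\tau_0k\rceil$, and call a tuple $z\in V^j$ \emph{thin} if $|N_d(z)\cap Y|<e^{-\gamma j/4}|Y|$.

Pick $y_1,\dots,y_k\in Y$ uniformly and independently, and put $X'\df X\cap N_d(y_1,\dots,y_k)$. The expectation of~$\mu(X')$ is at least~$e^{-2\eta k}$. Hence $\mu(X')\geq e^{-2\eta k}/2$ with probability at least~$e^{-2\eta k}/2$. A thin tuple lies inside~$X'$ with probability at most~$e^{-\gamma jk/4}$. By Markov's inequality, the thin tuples inside~$X'$ have measure more than $4e^{2\eta k-\gamma jk/4}$ with probability at most~$e^{-2\eta k}/4$. We can therefore fix~$X'$ such that $\mu(X')\geq e^{-3\eta k}$ and the thin tuples inside~$X'$ have measure at most
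$$
\exp(-(\gamma/4-o(1))jk).
$$

Apply Lemma~\ref{lem:balanced} to~$X'$ with $\tau=\tau_0$, $\alpha=3\eta$ and $\epsilon=\eta$. Since $\tau_0\log r\leq\gamma/8$, the $d$-cliques of size~$j$ inside~$X'$ have measure at least
$$
\exp(-(3\eta+\gamma/8+o(1))jk).
$$
As $3\eta<\gamma/8$, almost none of them are thin. Thus the set~$\mathcal B$ of $d$-cliques of size~$j$ that are not thin satisfies
\begin{equation}\label{spines}
\mu(\mathcal B)\geq e^{-\gamma jk/4},
\end{equation}
and every $z\in\mathcal B$ satisfies $\mu(N_d(z))\geq e^{-\eta k-\gamma j/4}\geq e^{-k}$.

\medskip

Now take the targets $m_d\df k_d-j$ and $m_c\df k_c$ for~$c\neq d$. By~\eqref{gamma} and~\eqref{tau}, we have $\Phi_c(m/k)\leq E_c(x)-\gamma j/k$ for every color~$c$. Theorem~\ref{thm:ES} gives, for every $z\in\mathcal B$, a color~$c=c(z)$ such that the $c$-cliques of size~$m_c$ inside~$N_d(z)$ have measure at least
\begin{equation}\label{pages}
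\exp\of{-E_c(x)k^2+\tfrac34\gamma jk-\eta k^2-o(k^2)}.
\end{equation}

If $c(z)\neq d$ for some~$z$, then~\eqref{pages} is a lower bound on~$\rho_c$. If $c(z)=d$ for all~$z$, then each of these cliques extends~$z$ to a $d$-clique of size~$k_d$, so~$\rho_d$ is at least the product of~\eqref{spines} and~\eqref{pages}. In either case some color~$c$ satisfies
$$
\rho_c\geq\exp\of{-E_c(x)k^2+\tfrac12\gamma jk-\eta k^2-o(k^2)}.
$$
But $\gamma jk/2\geq\gamma^2\tau_0k^2/2\geq20\eta k^2$, which is impossible in an $\eta$-poor coloring.
\end{proof}

Call a tuple $z\in V^i$ \emph{$d$-popular} if $\mu(N_d(z))>e^{-\eta i/2}$.

\begin{lemma}\label{lem:popular}
Suppose that the coloring is $\eta$-poor and~$k$ is large. Then for every color~$d$ and every $i\leq k$, the $d$-popular tuples in~$V^i$ have measure at most $2^ie^{-\eta ki/2}$.
\end{lemma}

\begin{proof}
Pick $z_1,\dots,z_i\in V$ uniformly and independently, and put $Y_0\df V$ and $Y_s\df N_d(z_1,\dots,z_s)$. Call the index~$s$ \emph{slow} if $\mu(Y_{s-1})\geq e^{-\eta k}$ and $|Y_s|\geq e^{-\eta}|Y_{s-1}|$. By Lemma~\ref{lem:pairs}, given $z_1,\dots,z_{s-1}$, this has probability less than~$e^{-\eta k}$.

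If the tuple is $d$-popular, then all the sets~$Y_s$ have measure at least~$e^{-\eta k}$, and fewer than~$i/2$ steps shrink the set by more than the factor~$e^{-\eta}$. So at least~$i/2$ indices are slow. A union bound over the set of slow indices finishes the proof.
\end{proof}

\section{The Minimum Density of Monochromatic Cliques}\label{sec:main}

We now have everything that is needed for the main result. In the proof of Theorem~\ref{thm:ES} we applied Lemma~\ref{lem:prob} only to the vertices of the final clique. This time we also apply it to some of the discarded vertices, which the final clique confines to a small set.

\begin{theorem}\label{thm:main}
For every~$r\geq2$ and $x\in(0,1]^r$ there is $\epsilon>0$ such that the following holds for all sufficiently large~$k$ and all $n\geq r^{3rk}$. In every $r$-coloring of the edges of~$K_n$ there is a color~$c$ that contains at least
$$
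\exp\big(-(E_c(x)-\epsilon)k^2\big)\binom n{k_c}
$$
copies of~$K_{k_c}$, where $k_c=\lfloor x_ck\rfloor$.
\end{theorem}

\begin{proof}
Put
$$
\tau\df\frac\eta{4\log r},\qquad\sigma\df\frac{\gamma\eta\tau}{8\log r},\qquad\epsilon\df\frac{\gamma^2\eta\sigma\tau}{16}.
$$
Then $\sigma\leq\gamma\tau/4$, $\tau\leq\tau_0$, $\epsilon\leq\eta$ and $\epsilon<\gamma^3\sigma$. It suffices to show that the coloring is not $\epsilon$-poor. Assume that it is; then it is also $\eta$-poor.

Start the process at~$X=V$. By Lemma~\ref{lem:balanced} with~$\alpha=0$, its word is both $\sigma$-balanced and $\tau$-balanced with probability $1-o(1)$. Fix such a word~$w$ that has probability~$e^{-O(k)}$. Let~$c$ be its last letter, let~$d$ be any other color, and put
$$
j\df\lceil\gamma\sigma k\rceil,\qquad i\df\lceil\gamma\tau k/2\rceil .
$$
Since~$w$ is $\sigma$-balanced, there is a set~$J$ of~$j$ positions $t\leq\sigma k$ with $w_t=d$. Since~$w$ is $\tau$-balanced and $\sigma\leq\gamma\tau/4$, there is a set~$I$ of~$i$ positions $\sigma k<t\leq\tau k$ with $w_t=c$.

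We first discard the outcomes in which the tuple $(v_t)_{t\in I}$ is $d$-popular. For~$t\in I$ we have $\xi_{t-1}\leq(\eta/4+o(1))k$ by~\eqref{crude}. Hence, by~\eqref{family} and Lemma~\ref{lem:popular}, the probability that the word is~$w$ and this tuple is $d$-popular is at most
$$
2^ie^{-\eta ki/2}\of{2re^{(\eta/4+o(1))k}}^i=e^{-\Omega(k^2)}.
$$
This is negligible compared with the probability of~$w$, so
\begin{equation}\label{lower}
\prob{\text{the word is~$w$, and $(v_t)_{t\in I}$ is not $d$-popular}}\geq e^{-O(k)}.
\end{equation}

\medskip

Now we bound the same probability from above. Let~$S$ be the set of all positions of~$c$ in~$w$. Fix a $c$-clique $K=(z_t)_{t\in S}$ whose subtuple $(z_t)_{t\in I}$ is not $d$-popular, and let~$Z$ be the common neighborhood of this subtuple in color~$d$. Then
$$
\mu(Z)\leq e^{-\eta i/2}\leq e^{-\gamma\eta\tau k/4}.
$$

Suppose that the process produces the word~$w$ and the clique~$K$. If $t\in J$ and $u\in I$, then $t<u$, and so $z_u=v_u\in X_t\subseteq N_d(v_t)$. This means that $v_t\in Z$ for every $t\in J$. Moreover, for~$t\in J$ the estimate~\eqref{crude} gives
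$$
\xi_{t-1}\leq(\sigma\log r+o(1))k=(\gamma\eta\tau/8+o(1))k.
$$
Apply Lemma~\ref{lem:prob} to the positions in $S\cup J$, with $Z_t=\{z_t\}$ for~$t\in S$ and $Z_t=Z$ for~$t\in J$. Using also Lemma~\ref{lem:cost} and $j\geq\gamma\sigma k$, we get
\begin{align*}
\prob{\text{the word is~$w$, and $(v_t)_{t\in S}=K$}}
&\leq\of{\frac{2r}n}^{k_c}e^{\cost(w)}\of{2re^{-(\gamma\eta\tau/8-o(1))k}}^j\\
&\leq n^{-k_c}\exp\big((E_c(x)-2\epsilon+o(1))k^2\big).
\end{align*}

There are at most $\rho_cn^{k_c}$ choices for~$K$. Since the coloring is $\epsilon$-poor, the probability in~\eqref{lower} is therefore at most
$$
\rho_c\exp\big((E_c(x)-2\epsilon+o(1))k^2\big)\leq\exp\big(-(\epsilon-o(1))k^2\big).
$$
For large~$k$ this contradicts~\eqref{lower}.
\end{proof}

Taking~$r=2$, $x=(1,1)$ and $\delta=C(1-e^{-\epsilon})$, we obtain~\eqref{main} in a finite form.

\begin{corollary}\label{cor:diagonal}
There is $\delta>0$ such that, for all sufficiently large~$k$ and all $n\geq64^k$, every two-coloring of the edges of~$K_n$ contains at least $(C-\delta)^{-k^2}\binom nk$ monochromatic copies of~$K_k$. In particular, $c_k\geq(C-\delta)^{-k^2}$.
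\end{corollary}

If the second color contains no copy of~$K_{k_2}$, then the color in Theorem~\ref{thm:main} must be the first one. This gives the promised bound for the second problem of Erd\H{o}s.

\begin{corollary}\label{cor:erdos}
For all $a,b\in(0,1]$ there is $\epsilon>0$ such that the following holds for all sufficiently large~$k$ and all $n\geq64^k$. In every graph on~$n$ vertices with no independent set of size~$\lfloor bk\rfloor$, the proportion of $\lfloor ak\rfloor$-sets that are cliques is at least $\exp(-(E-\epsilon)k^2)$, where
$$
E=\min_{\kappa>0}\of{\kappa b-\int_0^as\log\big(1-e^{-\kappa/s}\big)\,ds}.
$$
\end{corollary}

\begin{remark*}
The proof of Theorem~\ref{thm:main} needs a color~$d$ whose vertices are discarded. The corresponding process in a tournament discards nothing, in agreement with the sharpness of the bound in~\cite{CR}. In a coloring the vertices of every losing color are discarded, and we have made use of only~$\lceil\gamma\sigma k\rceil$ of them. A substantially larger~$\delta$ would presumably require a version of Lemma~\ref{lem:pairs} that applies throughout the process, and not only to sets of measure at least~$e^{-\eta k}$.
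\end{remark*}

\end{document}
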